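\documentclass[11pt]{article}

\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof:~}}{~\rule{1mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1:~}}{~\rule{1mm}{2mm}\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{{\rm P}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\per}{{\rm per}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\df}{{\rm def}}
\newcommand{\MI}{{\rm MI}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rand}{C_{\rm rand}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Random double circulant codes beyond the Gilbert-Varshamov bound:\\ the case of general lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

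\begin{abstract}
Gaborit and Z\'emor proved that random binary $[2n,n]$ double circulant codes exceed the Gilbert-Varshamov bound by a factor proportional to $n$ when $n$ is a power of a suitable prime, and they suspected that the same holds for most $n$. We settle this question. The linear gain holds for all but $O(\log^2x)$ of the primes up to $x$, and for a set of integers $n$ of positive density. For most $n$, and at every rational rate, it holds apart from codewords of bounded period, and this exception cannot be removed. The main tool is a stability theorem for the entropy bound on the weight distribution of cyclic codes: a cyclic code loses an exponential factor in that bound for every dimension by which it differs from the nearest code of periodic words.
\end{abstract}

\section{Introduction}

Write $V(N,w)=\sum_{i\le w}\binom Ni$. By the theorem of Gilbert \cite{gil} and Varshamov \cite{var}, there is a binary code of length $N$ and minimum distance greater than $w$ with at least $2^N/V(N,w)$ words. We call $|C|\,V(N,w)/2^N$ the \emph{gain} of a code $C$ with these parameters. At fixed relative distance, Jiang and Vardy \cite{jv} obtained a gain of order $N$ with non-linear codes, and Gaborit and Z\'emor \cite{gz} obtained it with linear codes of rate $1/2$ and special lengths. For linear codes of arbitrary length and rate, a gain of order $\sqrt N$ was proved by Hao, Huang, Livshyts and Tikhomirov \cite{hhlt}, and very recently a gain of order $N$ was proved by Yuan and Zhu \cite{yz} and by Sa\u{g}lam \cite{sag}. These codes are rare among all linear codes, and the construction of \cite{yz2} takes subexponential time.

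The codes of \cite{gz} have the advantage of being typical members of their family. They are double circulant codes of length $2n$, and one finds them by tossing $n$ coins. The price is arithmetic. Following Chen, Peterson and Weldon \cite{cpw} and Kasami \cite{kas}, the proof requires $n$ to be a power of a prime modulo which $2$ is a primitive root, because the cyclic codes of such a length are few and can be described completely. For other lengths, Chepyzhov \cite{che} and Bazzi and Mitter \cite{bm} reach the Gilbert-Varshamov rate, the latter by means of a general entropy bound on the weight distribution of cyclic codes. Summing that bound over all cyclic codes of length $n$ costs a factor equal to their number, which can be far larger than $n$. Gaborit and Z\'emor suggested in \cite[Section 4]{gz}, on the basis of experiments, that the linear gain should nevertheless hold for most $n$.

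In this paper we determine to what extent this is true. We prove it for every large prime $p$ modulo which the order of $2$ is at least a constant times $\log p$, which leaves out only $O(\log^2x)$ primes up to $x$ (Theorem~\ref{th:prime}). We prove it also for a set of integers of positive density (Theorem~\ref{th:dense}). For a typical integer $n$ the small divisors of $n$ form a real obstruction (Proposition~\ref{prop:neg}). We show that they are the only one: with probability close to $1$, all codewords of small weight have bounded period, at rate $1/2$ and at every other rational rate (Theorem~\ref{th:most}). Our results extend the range of the linear gain. They do not increase its order, and they do not touch the question of whether the gain can be exponential.

Everything follows from one statement, Proposition~\ref{prop:stab}, which holds for every cyclic code of every length. The entropy bound is tight for the codes that consist of all words of a given period. We show that any other cyclic code loses in this bound a number of bits proportional to its distance from these codes. The loss pays for the summation over all cyclic codes.

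\medskip

Section~\ref{sec:overview} describes the random codes, states the stability result and treats prime lengths. Section~\ref{sec:general} deals with arbitrary lengths and then proves the stability result. Section~\ref{sec:comments} contains some comments.

\section{Overview of the method, the prime case}\label{sec:overview}

Logarithms are in base $2$ and $h$ is the binary entropy function. We write $H$ for Shannon entropy and $\MI$ for mutual information.

\subsection{Random quasi-cyclic codes}

We identify binary words of length $n$ with elements of $R_n=\F_2[Z]/(Z^n+1)$, so that cyclic codes are the ideals of $R_n$. Fix integers $1\le r<t$. Choose an $r\times(t-r)$ matrix $A$ over $R_n$ uniformly at random and put
$$\rand=\{(Ay,y): y\in R_n^{t-r}\}.$$
This is a linear code of length $tn$ and redundancy $rn$, and we write $d$ for its minimum distance. It is \emph{double circulant} when $t=2$ and $r=1$. For an integer $w\ge0$ we set
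$$\lambda=\frac{V(tn,w)}{n2^{rn}},$$
so that $\rand$ has gain $\lambda n$ whenever $d>w$. Throughout, constants may depend on $t$ and $r$.

Multiplication by $Z$ acts on $\rand$. The \emph{period} of a word is the size of its orbit, a divisor of $n$. For $m\mid n$, let $P_m\subset R_n$ be the cyclic code of dimension $m$ formed by the words whose period divides $m$. For a cyclic code $D$, let $\per(D)$ be the least $m$ such that $D\subset P_m$. Note that $\per(D)\ge\dim D$.

For $D\neq0$, let $E_D$ be the event that $\rand$ contains a word $(x,y)$ of weight at most $w$ such that the entries of $y$ generate the ideal $D$. For such a $y$, the vector $Ay$ is uniform in $D^r$. The words $(x,y)$ in question therefore lie in $D^t$ and have period $\per(D)$, and each belongs to $\rand$ with probability $|D|^{-r}$. As in \cite{gz}, we count them by orbits. If $N(D)$ denotes the number of words of $D^t$ of weight at most $w$, this gives
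\begin{equation}\label{eq:first}
\Prob(E_D)\le\frac{N(D)}{\per(D)\,|D|^r}.
\end{equation}

\subsection{The entropy bound and its stability}

Fix $0<\delta<1/2$, and let
$$\ell(\omega)=-\omega\log\delta-(1-\omega)\log(1-\delta)$$
be the tangent to $h$ at $\delta$. It is increasing, with slope $\beta=\log\frac{1-\delta}\delta$. If $X$ is a random word of a cyclic code of dimension $k$, with expected weight $\omega n$, then $H(X)\le k\,\ell(\omega)$. This is the entropy bound used in \cite{bm}, which goes back to Massey, Piret and Shparlinski. Equality is possible for each of the codes $P_m$. Define
$$\dist(D,D')=\dim(D+D')-\dim(D\cap D'),\qquad \rho(D)=\min_{m\mid n}\dist(D,P_m).$$

\begin{proposition}\label{prop:stab}
For every $0<\delta<1/2$ there is a constant $c\in(0,1]$ with the following property. If $D$ is a nonzero binary cyclic code of any length $n$ and of dimension $k$, and $X$ is a random word of $D$, with any distribution, of expected weight $\omega n$, then
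$$H(X)\le k\,\ell(\omega)-c\,\rho(D).$$
\end{proposition}

The proof is given in Section~\ref{sec:proof}. Until then we let $\delta$ be defined by $h(\delta)=r/t$, and we put $\theta=2^{-c}$, so that $1/2\le\theta<1$.

\begin{lemma}\label{lem:count}
Suppose that $\lambda\le1$ and that $n$ is large. Then $w\le\delta tn+\frac5{3\beta}\log n$, and every nonzero cyclic code $D$ of dimension $k$ satisfies
$$\Prob(E_D)\le\frac{n^{5k/(3n)}\,\theta^{2\rho(D)}}{\per(D)}.$$
\end{lemma}

\begin{proof}
Let $w_0=\lfloor\delta tn+\frac5{3\beta}\log n\rfloor$. By Taylor's formula, $tn\,h(w_0/tn)=rn+\frac53\log n-O(1)$. Stirling's formula then gives $\binom{tn}{w_0}=\Omega(n^{7/6}2^{rn})$. This exceeds $n2^{rn}$ for large $n$, so $w<w_0$. In particular
\begin{equation}\label{eq:tangent}
tn\,\ell(w/tn)\le rn+\tfrac53\log n.
\end{equation}
Now take $(X_1,\dots,X_t)$ uniform among the words counted by $N(D)$, and apply Proposition~\ref{prop:stab} to each $X_i$. Since $\ell$ is affine and increasing,
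$$\log N(D)\le\sum_iH(X_i)\le tk\,\ell(w/tn)-tc\,\rho(D)\le rk+\frac{5k}{3n}\log n-2c\,\rho(D).$$
We conclude with \eqref{eq:first}.
\end{proof}

\subsection{The case $n$ prime}

\begin{theorem}\label{th:prime}
There is an absolute constant $C_0$ such that, for every large prime $p$ modulo which $2$ has order at least $C_0\log p$, and for every $w$, the random $[2p,p]$ double circulant code satisfies
$$\Prob(d\le w)\le\frac{2V(2p,w)}{p2^p}+\frac1p.$$
The condition on the order fails for only $O(\log^2x)$ primes $p\le x$.
\end{theorem}

\begin{proof}
Let $s$ be the order of $2$ and take $C_0=2/c$, so that $\theta^s\le p^{-2}$. We may assume $\lambda\le1$. Then $w<p$ by Lemma~\ref{lem:count}, since $\delta\approx0.11$. Hence $E_{P_1}$ is impossible, and every other nonzero $D$ has $\per(D)=p$.

Consider first the words $(x,y)$ for which $y$ generates $R_p$ or the even-weight code. Each lies in $\rand$ with probability at most $2^{1-p}$, and they form at most $V(2p,w)/p$ orbits of weight at most $w$. They contribute at most $2\lambda$.

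The polynomial $(Z^p+1)/(Z+1)$ has $(p-1)/s$ irreducible factors, all of degree $s$. For any remaining code $D$, some of them divide the generator polynomial and some do not. Let $i\ge1$ be the size of the smaller of these two groups. Then $\rho(D)\ge is$, and at most $4p^i$ codes have a given value of $i$. By Lemma~\ref{lem:count} these codes contribute at most
$$\sum_{i\ge1}4p^i\,p^{2/3}\,p^{-4i}\le\frac1p.$$

Finally, every prime $p\le x$ that fails the condition divides $\prod_{s<C_0\log x}(2^s-1)$, an integer with $O(\log^2x)$ binary digits.
\end{proof}

The constant $2$ is the one obtained in \cite{gz} when $2$ is a primitive root modulo $p$.

\section{Arbitrary lengths}\label{sec:general}

\subsection{Preview}

When $n$ is composite, each divisor $m$ of $n$ gives a subcode of periodic words. This subcode is a repeated random quasi-cyclic code with circulants of size $m$. If $m$ is small, it is bad with a probability that does not depend on $n$.

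\begin{proposition}\label{prop:neg}
If $m\ge5$ divides $n$, the random $[2n,n]$ double circulant code has $d\le n/5$ with probability at least $2^{-m}$.
\end{proposition}

\begin{proof}
With probability $2^{-m}$ the single entry of $A$ is a multiple of $Z^m+1$. In that case $(0,y)$ is a codeword for $y=(Z^n+1)/(Z^m+1)$, and it has weight $n/m$.
\end{proof}

The Gilbert-Varshamov distance is about $0.22n$. So if almost all double circulant codes reach it as $n$ runs through some set of integers, then that set contains only finitely many multiples of each $m\ge5$, and it has density zero. For a typical $n$, the most one can hope for is that the words of bounded period are the only exceptions.

Section~\ref{sec:reduce} proves this. We sort the cyclic codes $D$ according to the nearest $P_m$ and sum the estimates of Lemma~\ref{lem:count} over each group. The codes very close to $R_n$ make up the main term and are treated by a direct computation.

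Section~\ref{sec:proof} proves Proposition~\ref{prop:stab} in three stages. If $H(X)$ is close to its upper bound, then $X$ looks like a vector of independent biased bits on every information set. Such a vector is far from being closed under addition, and this forces the code to split almost as a direct sum along every partition of an information set. A linearity test turns these splittings into a partition of the coordinates. Invariance under shifts then shows that the parts are essentially the cosets of a subgroup.

\subsection{Summing over all cyclic codes}\label{sec:reduce}

Define
$$\Pi(n)=\prod_f\frac{1+\theta^{\deg f}}{1-\theta^{\deg f}},$$
where $f$ runs over the distinct irreducible factors of $Z^n+1$. If $D$ and $D'$ have generator polynomials $\prod f^{e_f}$ and $\prod f^{e'_f}$, then $\dist(D,D')=\sum_f|e_f-e'_f|\deg f$. Hence, for every cyclic code $D'$,
\begin{equation}\label{eq:Pi}
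\sum_D\theta^{\dist(D,D')}\le\Pi(n).
\end{equation}

\begin{theorem}\label{th:estimate}
There is a constant $C$ such that, for all positive integers $n$ and $M$ and all $w$, the probability that $\rand$ contains a word of weight at most $w$ and period greater than $M$ is at most
$$C\,\Pi(n)\Big(\lambda+\sum_{m\mid n}\frac1{\max(m,M)}+n^{-1/7}\Big).$$
\end{theorem}

\begin{proof}
By enlarging $C$ we may assume that $\lambda\le1$ and that $n$ is large. We must sum $\Prob(E_D)$ over the codes $D$ with $\per(D)>M$. For such a code put $k=\dim D$ and $j=\rho(D)$, and choose $m\mid n$ with $\dist(D,P_m)=j$. Then $|k-m|\le j$, so $m\le(1+j)\per(D)$. For large $n$ the quantity $(1+j)n^{5j/(3n)}\theta^{j/2}$ is bounded uniformly in $j$. Lemma~\ref{lem:count} therefore gives
\begin{equation}\label{eq:term}
\Prob(E_D)=O\Big(\frac{n^{5m/(3n)}}{\max(m,M)}\,\theta^{3j/2}\Big).
\end{equation}

\emph{Codes with $m<n$.} If $m\le n/\log n$, then $n^{5m/(3n)}<4$. There are fewer than $\log n$ other proper divisors $m$, and each has $n^{5m/(3n)}/m\le n^{-1/6}\log n$. By \eqref{eq:Pi} and \eqref{eq:term}, the codes with $m<n$ contribute
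$$O\Big(\Pi(n)\Big(\sum_{m\mid n}\frac1{\max(m,M)}+n^{-1/6}\log^2n\Big)\Big).$$

\emph{Codes with $m=n$ and $j>j_0$}, where $j_0=(4/c)\log n$. Here $\theta^{j/2}\le n^{-2}$, so \eqref{eq:Pi} and \eqref{eq:term} bound their contribution by $O(\Pi(n)/n)$.

\emph{Codes with $m=n$ and $j\le j_0$.} Now $j=n-k$, and
$$N(D)=2^{-tj}\sum_{u\in(D^\perp)^t}\ \sum_{\wt(v)\le w}(-1)^{u\cdot v}.$$
If $u$ is the zero word or the all-one word, the inner sum is at most $V(tn,w)$. Let $u$ be any other word, of weight $a$. The blocks of $u$ and of its complement lie in the cyclic code $D^\perp+P_1$, of dimension at most $j_0+1$. A nonzero word of a cyclic code of dimension $k'$ cannot have $k'$ consecutive zeros, so it has weight at least $n/k'$. Hence $\min(a,tn-a)\ge n/(j_0+1)$.

The sum of $(-1)^{u\cdot v}$ over the words $v$ of weight $i$ is the coefficient of $z^i$ in $(1-z)^a(1+z)^{tn-a}$. On the circle of radius $z_0=2^{-\beta}$ this polynomial has modulus at most
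$$(1+z_0)^{tn}\,\tau^{\min(a,\,tn-a)},\qquad\text{where }\ \tau=\frac{1+z_0^2}{(1+z_0)^2}<1.$$
Moreover $z_0^{-w}(1+z_0)^{tn}=2^{tn\ell(w/tn)}\le n^{5/3}2^{rn}$ by \eqref{eq:tangent}. By Cauchy's inequality, the inner sum is at most
$$(tn+1)\,n^{5/3}\,2^{rn}\,\tau^{n/(j_0+1)}\le2^{rn-tj_0}$$
for large $n$. Thus $N(D)\le2^{-tj}\,(2V(tn,w)+2^{rn})$. Since $\per(D)\ge n/2$ and $t-r\ge1$, inequality \eqref{eq:first} gives
$$\Prob(E_D)\le2^{-j}\,(4\lambda+2/n).$$
As $\theta\ge1/2$, these codes contribute at most $\Pi(n)(4\lambda+2/n)$ by \eqref{eq:Pi}.
\end{proof}

It remains to control $\Pi(n)$. For odd $m$, let $s(m)$ be the order of $2$ modulo $m$. Call $m$ \emph{exceptional} if $\theta^{s(m)}>m^{-3}$. The integer $1$ is not exceptional.

\begin{lemma}\label{lem:arith}
\begin{enumerate}
\item[(i)] The integers that have an exceptional divisor greater than $M$ form a set of upper density $O(M^{-1/2})$.
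\item[(ii)] If no exceptional divisor of $n$ exceeds $M$, then $\Pi(n)$ is bounded by a function of $M$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
An exceptional $m>M$ with $s(m)=s$ divides $2^s-1$ and satisfies $1/m\le M^{-1/2}\theta^{s/6}$. The number of divisors of $2^s-1$ is $2^{o(s)}$. So the sum of $1/m$ over all exceptional $m>M$ is $O(M^{-1/2})$, which gives (i).

Each odd divisor $m$ of $n$ accounts for at most $m$ irreducible factors of $Z^n+1$, all of degree $s(m)$, and every factor arises in this way. Therefore
$$\log\Pi(n)=O\Big(\sum_{m\mid n,\ m\text{ odd}}m\,\theta^{s(m)}\Big)=O\Big(\sum_{m\ge1}m^{-2}+\sum_{m\le M}m\Big).$$
This proves (ii).
\end{proof}

\begin{theorem}\label{th:most}
Fix $1\le r<t$ and $\epsilon>0$. There exist $b>0$, an integer $M$, and a set of integers of upper density at most $\epsilon$, such that the following holds for every $n$ outside this set. If $V(tn,w)\le bn2^{rn}$, then with probability at least $1-\epsilon$ every word of $\rand$ of weight at most $w$ has period at most $M$.
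\end{theorem}

\begin{proof}
By Lemma~\ref{lem:arith}, there is a constant $\Pi_0$ such that $\Pi(n)\le\Pi_0$ outside a set of upper density $\epsilon/2$. Put $b=\epsilon/(3C\Pi_0)$. The average of $\sum_{m\mid n}1/\max(m,M)$ over $n\le x$ is at most
$$\sum_{m\ge1}\frac1{m\max(m,M)}\le\frac{2+\ln M}M.$$
If $M$ is large enough, Markov's inequality shows that the sum is at most $b$ outside a set of upper density $\epsilon/2$. We also discard the finitely many $n$ with $n^{-1/7}>b$, and we apply Theorem~\ref{th:estimate}.
\end{proof}

The codewords of period at most $M$ span a subspace of dimension at most $tM^2$, and a complement of this subspace in $\rand$ can be computed by linear algebra. Take the largest $w$ allowed in Theorem~\ref{th:most}; it has $\lambda=\Omega(b)$. We obtain a randomized polynomial-time construction of linear codes with gain $\Omega(n)$, at every rational rate and for all $n$ outside a set of upper density $\epsilon$. When $n$ has no small prime factor, no subcode needs to be taken.

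\begin{theorem}\label{th:dense}
For every $\epsilon>0$ there are $b>0$ and a set of integers $n$ of positive lower density for which the random $[2n,n]$ double circulant code satisfies $\Prob(d>w)\ge1-\epsilon$ whenever $V(2n,w)\le bn2^n$.
\end{theorem}

\begin{proof}
By Mertens' theorem, the integers with no prime factor up to $M$ have density $\Omega(1/\log M)$. Remove those that have an exceptional divisor, necessarily greater than $M$, and those for which $\sum_{m\mid n,\,m>M}1/m>M^{-1/2}$. By Lemma~\ref{lem:arith}(i) and Markov's inequality, we have removed a set of upper density $O(M^{-1/2})$. So for large $M$ a set of positive lower density remains.

On this set $\Pi(n)$ is bounded by an absolute constant, by Lemma~\ref{lem:arith}(ii), and the sum in Theorem~\ref{th:estimate} is at most $2M^{-1/2}$. A nonzero word of period at most $M$ has period $1$, hence weight at least $n$, and this exceeds $w$ by Lemma~\ref{lem:count}. It suffices to take $M$ large, $b$ small and $n$ large.
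\end{proof}

\subsection{Proof of Proposition \ref{prop:stab}}\label{sec:proof}

In this section constants depend only on $\delta$. Coordinates are indexed by $G=\Z/n\Z$. For $S\subset G$ we write $\mu(S)=|S|/n$, and we let $\rk(S)$ be the dimension of the restriction of $D$ to $S$. The set $S$ is \emph{independent} if $\rk(S)=|S|$. An \emph{information set} is an independent set of size $k$. Put
$$\Delta=k\,\ell(\omega)-H(X).$$
We must show that $\rho(D)=O(\Delta)$.

Applying a uniformly random cyclic shift to $X$ preserves $\omega$ and does not decrease $H(X)$. We may therefore assume that every coordinate of $X$ equals $1$ with probability $\omega$. Let $\pi_p$ denote the law of a vector of independent Bernoulli variables of parameter $p$. For $S\subset G$, the quantity
$$\df(S)=|S|\,\ell(\omega)-H(X_S)$$
is then the Kullback-Leibler divergence of $X_S$ from $\pi_\delta$. It is nonnegative, it increases with $S$, and it equals $\Delta$ on information sets. So whenever $S$ and $S'$ are disjoint and their union is independent,
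\begin{equation}\label{eq:def}
\df(S)+\df(S')+\MI(X_S;X_{S'})=\df(S\cup S')\le\Delta.
\end{equation}

We shall use the following fact. If a random vector $W\in\F_2^a$ has divergence at most $e$ from $\pi_p$, where $0<p<1$, then
\begin{equation}\label{eq:pinsker}
|H(W)-a\,h(p)|\le e+O_p(\sqrt{ae}).
\end{equation}
Indeed, if $W$ has expected weight $\bar pa$, then $H(W)$ plus the divergence equals $a\,h(p)+a(\bar p-p)\log\frac{1-p}p$. The divergence is at least the sum of the divergences of the coordinates, so Pinsker's inequality gives $a(\bar p-p)^2\le e$.

Fix an information set $I$ for the rest of the proof.

\begin{lemma}\label{lem:sum}
Let $I$ be the disjoint union of $A$ and $A'$. Let $B\subset G\setminus I$ be such that both $A\cup B$ and $A'\cup B$ are independent. Then $|B|=O(\Delta)$.
\end{lemma}

\begin{proof}
Put $a=|B|$ and $Y=X_B$. Since $I$ is an information set, $Y=U+U'$, where $U$ is a linear function of $X_A$ and $U'$ is a linear function of $X_{A'}$. By \eqref{eq:def}, any two of $U,U',Y$ have mutual information at most $\Delta$. Any two of them determine the third, so the three pairs have the same entropy. It follows that $H(U)$, $H(U')$ and $H(Y)$ differ by at most $\Delta$.

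The next computation is that of the entropic Balog-Szemer\'edi-Gowers lemma \cite{tao,ggmt}. Let $Y_1,Y_2$ be copies of $Y$ that are conditionally independent given $U'$. Put $U_i=Y_i+U'$, which has the law of $U$, and
$$W=Y_1+Y_2+U'=Y_1+U_2=Y_2+U_1.$$
By submodularity,
$$H(W)+H(W,Y_1,Y_2)\le H(W,Y_1)+H(W,Y_2)\le2H(U)+2H(Y).$$
On the other hand,
$$H(W,Y_1,Y_2)=H(U')+2H(Y\mid U')\ge H(U')+2H(Y)-2\Delta.$$
Hence $H(W)\le H(Y)+4\Delta$. Applying \eqref{eq:pinsker} to $Y$, we get
$$H(Y_1+Y_2\mid U')\le H(W)\le a\,h(\delta)+O(\Delta+\sqrt{a\Delta}).$$

We now bound the same entropy from below. Let $e(u)$ be the divergence from $\pi_\delta$ of the law of $Y$ given $U'=u$. Its mean is $\df(B)+\MI(Y;U')$, which is at most $\Delta$ by \eqref{eq:def}. Given $U'=u$, the sum $Y_1+Y_2$ has divergence at most $2e(u)$ from $\pi_{\delta'}$, where $\delta'=2\delta(1-\delta)$. By \eqref{eq:pinsker} and Jensen's inequality,
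$$H(Y_1+Y_2\mid U')\ge a\,h(\delta')-O(\Delta+\sqrt{a\Delta}).$$
Since $\delta<\delta'<1/2$, the two bounds give $a=O(\Delta+\sqrt{a\Delta})$, and so $a=O(\Delta)$.
\end{proof}

Define the \emph{connectivity} of a set $S\subset G$ by
$$\kappa(S)=\rk(S)+\rk(G\setminus S)-k.$$
This function is nonnegative and submodular, and it is invariant under shifts and under complementation. Consequently $\kappa(S\cup T)$ and $\kappa(S\setminus T)+\kappa(T\setminus S)$ are both at most $\kappa(S)+\kappa(T)$, and hence so is $\kappa(S\sd T)$.

We have $\rk(S)\ge|S\cap I|$. Every shift of $I$ is an information set, so averaging over shifts also gives $\rk(S)\ge k\mu(S)$. Applying both inequalities to $S$ and to its complement yields
\begin{equation}\label{eq:size}
\rk(S)\le k\mu(S)+\kappa(S),\qquad \big|\,k\mu(S)-|S\cap I|\,\big|\le\kappa(S).
\end{equation}

\begin{lemma}\label{lem:split}
There is a number $K=O(\Delta)$ such that for every $A\subset I$ there is a set $S(A)\subset G$ with $S(A)\cap I=A$ and $\kappa(S(A))\le K$.
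\end{lemma}

\begin{proof}
Let $A'=I\setminus A$. Consider on $G\setminus I$ the two matroids with rank functions
$$\rk_1(P)=\rk(P\cup A)-|A|,\qquad \rk_2(P)=\rk(P\cup A')-|A'|.$$
By Lemma~\ref{lem:sum}, their common independent sets have size $O(\Delta)$. Edmonds' matroid intersection theorem \cite{edm} states that the largest size of a common independent set is the minimum of $\rk_1(P)+\rk_2(Q)$ over the partitions $(P,Q)$ of the ground set. That sum equals $\kappa(A\cup P)$, so we take $S(A)=A\cup P$ for an optimal $P$. (This is the usual proof of Tutte's linking theorem.)
\end{proof}

Put $\eta=K/k$. If $\eta\ge10^{-4}$, then $\rho(D)\le\dist(D,P_1)\le2k=O(\Delta)$ and we are done. From now on assume $\eta<10^{-4}$, and put $\eta'=302\eta$, so that $\eta'<1/24$.

\begin{lemma}\label{lem:fibres}
There is a map $\iota:G\to I$ such that $\mu(S(A)\sd\iota^{-1}(A))\le150\eta$ for every $A\subset I$.
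\end{lemma}

\begin{proof}
For all $A,B\subset I$, the set $S(A)\sd S(B)\sd S(A\sd B)$ is disjoint from $I$ and has connectivity at most $3K$. By \eqref{eq:size},
\begin{equation}\label{eq:linear}
\mu\big(S(A)\sd S(B)\sd S(A\sd B)\big)\le3\eta.
\end{equation}
We use the linearity test of Blum, Luby and Rubinfeld in the following form \cite{bchks}. If a function $f$ from an $\F_2$-vector space to $\F_2$ violates $f(A)+f(B)=f(A+B)$ for a fraction $\epsilon$ of all pairs, then it differs from some linear function on a fraction at most $\epsilon$ of the points.

For each $g\in G$, apply this to the function of $A$ that indicates whether $g\in S(A)$. We obtain sets $T(g)\subset I$ such that, with
$$L(A)=\{g\in G:|A\cap T(g)|\text{ is odd}\},$$
the mean of $\mu(S(A)\sd L(A))$ over all $A$ is at most $3\eta$. Now $L(A)=L(B)\sd L(A\sd B)$. Averaging over $B$ and using \eqref{eq:linear}, we get $\mu(S(A)\sd L(A))\le9\eta$ for \emph{every} $A$. With \eqref{eq:size} this gives
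\begin{equation}\label{eq:L}
\big|\,\mu(L(A))-|A|/k\,\big|\le10\eta.
\end{equation}

Let $\mu_0$ and $\mu_2$ be the fractions of the $g\in G$ with $|T(g)|=0$ and with $|T(g)|\ge2$. Averaging \eqref{eq:L} over a uniform set $A$ gives $\mu_0\le20\eta$. Next let $A$ contain each element of $I$ independently with probability $1/4$. Then $g\in L(A)$ with probability $(1-2^{-|T(g)|})/2$, so
$$\tfrac14(1-\mu_0-\mu_2)+\tfrac38\mu_2\le\tfrac14+10\eta,$$
whence $\mu_2\le120\eta$. Let $\iota(g)$ be the element of $T(g)$ when $|T(g)|=1$, and choose it arbitrarily otherwise. Then $\mu(L(A)\sd\iota^{-1}(A))\le140\eta$, and the lemma follows.
\end{proof}

For $u\in G$, let $q(u)$ be the fraction of the $g\in G$ with $\iota(g)\ne\iota(g+u)$.

\begin{lemma}\label{lem:period}
There is a divisor $m$ of $n$ such that $q(m)\le8\eta'$ and $m\le(1+8\eta')k$.
\end{lemma}

\begin{proof}
Let $A\subset I$ and $v\in G$. The set $S(A)+v$ has connectivity at most $K$. Let $A_v$ be its intersection with $I$. By \eqref{eq:size}, $\mu((S(A)+v)\sd S(A_v))\le2\eta$. Using Lemma~\ref{lem:fibres} twice, we obtain
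$$\mu\big((\iota^{-1}(A)+v)\sd\iota^{-1}(A_v)\big)\le\eta'.$$

Let $(g,g')$ be a random pair such that always $\iota(g)=\iota(g')$, and such that each of $g,g'$ takes any given value with probability at most $1/(\xi n)$. The set $\iota^{-1}(A_v)$ never separates $g$ from $g'$. So $\iota^{-1}(A)+v$ separates them with probability at most $2\eta'/\xi$. On the other hand, for fixed $g,g'$ and uniform $A$ and $v$, the probability of separation is $q(g'-g)/2$. Therefore
\begin{equation}\label{eq:pairs}
{\rm E}\,[\,q(g'-g)\,]\le4\eta'/\xi.
\end{equation}

First fix $u$ with $q(u)<1$. Take $g$ uniform among the solutions of $\iota(g)=\iota(g+u)$, and $g'=g+u$. Here $\xi=1-q(u)$, so \eqref{eq:pairs} gives $q(u)(1-q(u))\le4\eta'$. Thus every $u\in G$ has $q(u)\le8\eta'$ or $q(u)\ge1-8\eta'$. The function $q$ is subadditive, $q(0)=0$ and $24\eta'<1$. It follows that $G_0=\{u:q(u)\le8\eta'\}$ is a subgroup of $G$. Let $m$ be its index, so that $G_0$ is generated by $m$.

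Next take $g$ uniform in $G$ and $g'$ uniform in the fibre of $\iota$ that contains $g$. Here $\xi=1$, so \eqref{eq:pairs} shows that $g'-g\notin G_0$ with probability at most $4\eta'/(1-8\eta')\le6\eta'$. But $\iota$ has at most $k$ fibres, and each contributes at most $|G_0|/n=1/m$ to the probability that $g'-g\in G_0$. Hence $k/m\ge1-6\eta'$, which gives $m\le(1+8\eta')k$.
\end{proof}

\begin{proofof}{Proposition \ref{prop:stab}}
Take $m$ from Lemma~\ref{lem:period}. Let $\Phi$ be the $I\times I$ matrix defined by $x_{i+m}=\sum_{j\in I}\Phi_{ij}x_j$ for $x\in D$ and $i\in I$. It represents the shift by $m$ on $D$. So $\Phi$ is invertible, and the kernel of $\Phi-{\rm Id}$ corresponds to $D\cap P_m$.

Let $A\subset I$ and $S=S(A)$. By Lemmas~\ref{lem:fibres} and \ref{lem:period},
$$\mu(S\sd(S+m))\le300\eta+8\eta'.$$
The submatrix $\Phi[A,I\setminus A]$ has rank $\rk(A\cup(A+m))-|A|$. By \eqref{eq:size} this is at most
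$$\rk(S\cup(S+m))-|A|\le k\mu(S)+k\mu(S\sd(S+m))+2K-|A|=O(K).$$

Choose disjoint sets $A,B\subset I$ of the same size $a$, possibly zero, such that $\Phi[A,B]$ is invertible and $a$ is as large as possible. By the preceding bound, $a=O(K)$. The matrix
$$\Phi'=\Phi[I,B]\,\Phi[A,B]^{-1}\,\Phi[A,I]$$
has rank at most $a$. If $i$ and $j$ are distinct and lie outside $A\cup B$, then $(\Phi-\Phi')_{ij}=0$, since otherwise $\Phi[A\cup\{i\},B\cup\{j\}]$ would be invertible. So $\Phi-\Phi'$ is diagonal apart from $2a$ rows and $2a$ columns, and $\Phi$ is the sum of a diagonal matrix and a matrix of rank at most $5a$. Since $\Phi$ is invertible, at most $5a$ diagonal entries of the first matrix are $0$. The others are $1$. Hence $\Phi-{\rm Id}$ has rank at most $10a$, that is, $\dim(D\cap P_m)\ge k-10a$. Finally,
$$\rho(D)\le k+m-2\dim(D\cap P_m)\le8\eta'k+20a=O(K)=O(\Delta).$$
This is the required estimate.
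\end{proofof}

\section{Comments}\label{sec:comments}

Proposition~\ref{prop:stab} is best possible up to the value of $c$. For the even-weight code of length $n\ge3$ we have $\rho(D)=1$, and conditioning $\pi_\delta$ on even weight loses only a bounded number of bits in the entropy bound. For the code of words of length $3m$ whose three coordinates add up to zero in each class modulo $m$, both $\rho(D)$ and the smallest possible loss have order $m$. We have made no attempt to optimize $c$, and the constant $C_0$ that comes out of the proof is very large.

Theorem~\ref{th:prime} leaves out the primes modulo which the order of $2$ is less than $C_0\log p$, the Mersenne primes among them. For such a prime the number of cyclic codes of small dimension $k$ can be close to $2^k$, which is more than the factor $2^{2ck}$ that we save. It seems that one would have to show that few of these codes contain any word of small weight. We do not know how to do this.

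We also have no matching upper bound. It is natural to expect that the gain of a typical double circulant code is $O(n)$. A second moment proof of this would require counting the solutions of $xy'=x'y$ in words of $R_n$ of small weight.

\end{document}
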